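\documentclass[10pt, twocolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\1}{\boldsymbol{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of the Sharp Condition for Exact Support Recovery
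With Orthogonal Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wen, Zhou, Wang, Tang and Mo proved that orthogonal matching pursuit (OMP)
finds the support of a $K$-sparse signal $\x$ from $\y=\A\x+\bv$,
$\|\bv\|_2\leq\epsilon$, whenever the restricted isometry constant of $\A$
obeys $\delta_{K+1}<1/\sqrt{K+1}$ and the nonzero entries of $\x$ exceed
$2\epsilon/(1-\sqrt{K+1}\,\delta_{K+1})$ in magnitude. We give a short,
self-contained proof of this theorem, with the same constants and the same
stopping rule. The factor $\sqrt{K+1}$ comes from the Cauchy--Schwarz
inequality in the plane. The tuned quadratic identity and the projection
matrices of earlier proofs are not needed. The same lemma handles noise with
$\|\A^T\bv\|_\infty\leq\epsilon$, where it removes a factor of order
$\sqrt K$ from the sufficient condition of Wen et al. For OMP run for as many
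iterations as $\x$ has nonzero entries, the resulting threshold equals their
worst-case necessary one, which answers a question they raised.
\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, orthogonal matching pursuit, restricted isometry
constant, support recovery, bounded noise.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{C}{ompressed} sensing \cite{CanT05,Don06} seeks to reconstruct
a vector $\x\in\mathbb{R}^n$ with at most $K$ nonzero entries (a $K$-sparse
signal) from
\begin{equation}
\label{e:model}
\y=\A\x+\bv.
\end{equation}
The matrix $\A\in\mathbb{R}^{m\times n}$ and the data $\y$ are given, while
only a bound is known for the noise $\bv$. As in \cite{CaiW11}, the noise is
called $\ell_2$ bounded if $\|\bv\|_2\leq\epsilon$, and $\ell_\infty$ bounded
if $\|\A^T\bv\|_\infty\leq\epsilon$.

Orthogonal matching pursuit (OMP) \cite{PatRK93}, recalled in
Algorithm~\ref{a:OMP}, estimates the support of $\x$ one index at a time. It
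adds a column of $\A$ that is most correlated with the residual, and then
refits by least squares. Ties may be broken in any way.

\begin{algorithm}[t]
\caption{Orthogonal matching pursuit \cite{PatRK93}}
\label{a:OMP}
\begin{algorithmic}[1]
\STATE Start from $k=0$, $S_0=\emptyset$, $\x^0=\0$, $\br^0=\y$.
\WHILE{the stopping rule does not hold}
\STATE Choose $i$ maximizing $|(\A^T\br^k)_i|$.
\STATE Put $S_{k+1}=S_k\cup\{i\}$ and increase $k$ by one.
\STATE Let $\x^k$ minimize $\|\y-\A\x'\|_2$ over $\supp(\x')\subseteq S_k$.
\STATE Put $\br^k=\y-\A\x^k$.
\ENDWHILE
\STATE Return $S_k$ and $\x^k$.
\end{algorithmic}
\end{algorithm}

Guarantees for OMP are commonly stated through the restricted isometry
property (RIP) \cite{CanT05}. The restricted isometry constant $\delta_K$ is
the least number for which every $K$-sparse $\z$ satisfies
\begin{equation}
\label{e:RIP}
(1-\delta_K)\|\z\|_2^2\leq\|\A\z\|_2^2\leq(1+\delta_K)\|\z\|_2^2.
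\end{equation}

Without noise, Davenport and Wakin \cite{DavW10} obtained recovery in $K$
iterations from $\delta_{K+1}<1/(3\sqrt K)$. The bound was raised to
$1/(\sqrt K+1)$ in \cite{MoS12,WanS12}, to $(\sqrt{4K+1}-1)/(2K)$ in
\cite{ChaW14}, and to $1/\sqrt{K+1}$ by Mo \cite{Mo15}. Examples in
\cite{WenZL13,Mo15} rule out any further increase.

With noise, the nonzero entries of $\x$ must also be large enough. Under such
an assumption, support recovery was proved for $\delta_{K+1}$ below
$1/(\sqrt K+3)$ in \cite{SheL15}, below $1/(\sqrt K+1)$ in \cite{WuHC13}, and
below $(\sqrt{4K+1}-1)/(2K)$ in \cite{ChaW14}. Wen, Zhou, Wang, Tang and Mo
\cite{WenZWTM17} reached the sharp bound $1/\sqrt{K+1}$. Their theorem has
been extended to block sparsity \cite{WenZLLT} and to partially known
supports \cite{GeC17}. Refinements of the magnitude constraint are reported
in \cite{TonLZ16,LiuFL17}.\footnote{We have not examined the full texts of
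these two papers, and we do not aim to reproduce their constants. Our
comparisons of proofs are with \cite{Mo15,WenZWTM17,GeC17}.}
The proofs of the sharp bound in \cite{Mo15,WenZWTM17,GeC17} all pass through
a quadratic identity of Mo with a specially chosen parameter. The last two
also follow the signal and the noise separately through an orthogonal
projection.

The purpose of this paper is to prove the theorem of \cite{WenZWTM17} without
either device. We obtain the following.
\begin{enumerate}[i)]
\item The main theorem of \cite{WenZWTM17}, on $\ell_2$ bounded noise, is
proved at full strength (Theorem~\ref{t:l2}). The whole proof is contained in
Appendices~\ref{ss:lemma} and~\ref{ss:l2} and uses only \eqref{e:RIP} and
elementary linear algebra.

\item For $\ell_\infty$ bounded noise, the same lemma gives the magnitude
threshold $2\epsilon/(1-\sqrt{K+1}\,\delta_{K+1})$ when the size of the
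support is known, and $3/2$ times this value with a stopping rule based on
the residual (Theorem~\ref{t:linf}). The result contains
\cite[Theorem~2]{WenZWTM17}.

\item The known counterexamples are rederived from one reflection
(Theorem~\ref{t:nc}). They show that the bound on $\delta_{K+1}$ and the
first threshold in ii) are optimal.
\end{enumerate}

Section~\ref{s:pre} fixes notation and states the lemma.
Section~\ref{s:main} contains the recovery conditions, and
Section~\ref{s:con} concludes. The proofs are in the appendices.

\section{Preliminaries}
\label{s:pre}

\subsection{Notation}

Throughout, $1\leq K<n$, and $\Omega=\supp(\x)$ has at most $K$ elements. We
take $\x\neq\0$, since for $\x=\0$ the stopping rules below hold at $k=0$. We
abbreviate
\[
\delta=\delta_{K+1},\qquad \theta=\sqrt{K+1}\,\delta,\qquad
\mu=\min_{i\in\Omega}|x_i|.
\]
An index set used as a subscript selects entries of a vector or columns of a
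matrix. The spectral norm of a matrix is written $\|\cdot\|$, and $\1_K$ is
the all-ones vector in $\mathbb{R}^K$. If $|\Lambda|\leq K+1$, then
\eqref{e:RIP} places the eigenvalues of the symmetric matrix
$\A_\Lambda^T\A_\Lambda$ in $[1-\delta,1+\delta]$. Hence
\begin{equation}
\label{e:op}
\|\A_\Lambda^T\A_\Lambda-\I\|\leq\delta,\qquad
\|\A_\Lambda^T\|\leq\sqrt{1+\delta}.
\end{equation}

\subsection{A comparison lemma}

The only lemma we need compares the correlations on $\Omega$ with one
correlation outside $\Omega$.

\begin{lemma}
\label{l:main}
Let $\supp(\z)\subseteq\Omega$, $\bu\in\mathbb{R}^m$ and
$\bc=\A^T(\A\z+\bu)$. For all $U\subseteq\Omega$, $j\notin\Omega$ and
$t\geq0$,
\begin{multline}
\label{e:main}
\|\bc_U\|_2-\sqrt t\,|c_j|\\
\geq\|\z_U\|_2-\sqrt{t+1}\,
\big(\delta\|\z\|_2+\sqrt{1+\delta}\,\|\bu\|_2\big).
\end{multline}
\end{lemma}

{\em Proof.} See Appendix~\ref{ss:lemma}. \hfill$\Box$

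The idea is easiest to see for $\bu=\0$, $U=\Omega$ and $t=K$. The error
$\bd=\bc-\z$ can lower the correlations on $\Omega$ and raise the one at $j$,
at a total cost of at most $\|\bd_\Omega\|_2+\sqrt K|d_j|$. Bounding
$\|\bd_\Omega\|_2$ and $|d_j|$ by $\delta\|\z\|_2$ separately leads to the
older condition $\delta<1/(1+\sqrt K)$. But they are the lengths of two
orthogonal parts of a single vector of length at most $\delta\|\z\|_2$. The
Cauchy--Schwarz inequality therefore replaces $1+\sqrt K$ by $\sqrt{1+K}$.

\begin{remark}
Lemma~\ref{l:main} takes the place of \cite[Lemmas~II.1 and~II.2]{Mo15},
\cite[Lemma~1]{WenZWTM17} and the key lemma in \cite[Section~2]{GeC17}, which
are its closest predecessors. It shortens the analysis in three ways.
\begin{enumerate}[i)]
\item Those proofs introduce a parameter $\alpha=\pm(\sqrt{t+1}-1)/\sqrt t$,
build two auxiliary vectors from it, and expand the difference of the squared
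norms of their images. They then apply the RIP to each vector and simplify by
identities for $\alpha$. Here this step is the Cauchy--Schwarz inequality in
$\mathbb{R}^2$.

\item We take $\z=\x-\x^k$, the actual error of the current iterate, so that
$\br^k=\A\z+\bv$. No formula for $\x^k$ is required, and neither is the RIP
for projected matrices quoted in \cite[Lemma~4]{WenZWTM17}. Ge and Chen
\cite{GeC17} already avoid the latter in their lemma, by using a
pseudoinverse to write the projected signal as the image of a sparse vector.
They retain the identity in i) and the projected noise.

\item The $\ell_2$ bounded noise is part of the same vector $\bd$, so its
effects on correct and incorrect indices need no separate estimates.
\end{enumerate}
The individual tools are standard. The bounds \eqref{e:op} and the formula
$\br^k=\A(\x-\x^k)+\bv$ are routine in the study of CoSaMP and of
thresholding algorithms \cite{NeeT09,FouR13,BouFH16}. An entrywise comparison
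of the OMP correlations with the unrecovered signal appears in \cite{DavW10}.
Our contribution is the observation that these tools give the sharp noisy
theorem directly when $\Omega$ and $j$ are treated together.
\end{remark}

\section{Main Analysis}
\label{s:main}

We state the recovery guarantees first, and then the examples that limit
them.

\subsection{Sufficient condition}

The first result is the main theorem of Wen et al.

\begin{theorem}[{\cite[Theorem~1]{WenZWTM17}}]
\label{t:l2}
In \eqref{e:model}, let $\x$ be $K$-sparse and $\|\bv\|_2\leq\epsilon$.
Assume
\begin{equation}
\label{e:delta}
\delta_{K+1}<\frac{1}{\sqrt{K+1}}
\end{equation}
and
\begin{equation}
\label{e:min}
\min_{i\in\Omega}|x_i|>\frac{2\epsilon}{1-\sqrt{K+1}\,\delta_{K+1}}.
\end{equation}
Then OMP, stopped as soon as $\|\br^k\|_2\leq\epsilon$, performs exactly
$|\Omega|$ iterations and returns $\Omega$.
\end{theorem}

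{\em Proof.} See Appendix~\ref{ss:l2}. \hfill$\Box$

For $\epsilon=0$ the final residual vanishes. As $\A_\Omega$ is injective,
Mo's theorem follows.

\begin{corollary}[{\cite[Theorem~III.1]{Mo15}}]
Under \eqref{e:delta}, OMP reconstructs each $K$-sparse $\x$ from $\A\x$ in
at most $K$ iterations.
\end{corollary}

For $\ell_\infty$ bounded noise, Lemma~\ref{l:main} gives more than was
proved in \cite{WenZWTM17}.

\begin{theorem}
\label{t:linf}
In \eqref{e:model}, let $\x$ be $K$-sparse and
$\|\A^T\bv\|_\infty\leq\epsilon$, and assume \eqref{e:delta}.
\begin{enumerate}[i)]
\item If \eqref{e:min} holds, then OMP run for $|\Omega|$ iterations returns
$\Omega$.
\item If $\tau\geq2\epsilon$ and
\begin{equation}
\label{e:mininf}
\min_{i\in\Omega}|x_i|>\frac{\tau+\epsilon}{1-\sqrt{K+1}\,\delta_{K+1}},
\end{equation}
then OMP, stopped as soon as $\|\A^T\br^k\|_\infty\leq\tau$, performs exactly
$|\Omega|$ iterations and returns $\Omega$.
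\end{enumerate}
\end{theorem}

{\em Proof.} See Appendix~\ref{ss:linf}. \hfill$\Box$

\begin{remark}
In \cite[Theorem~2]{WenZWTM17} the stopping threshold is
\[
\tau=\bigg(1+\sqrt{\frac{(1+\delta_2)K}{1-\delta_{K+1}}}\bigg)\epsilon,
\]
with $1+\delta_2$ replaced by $1$ if the columns have unit norm, and the
hypothesis is $\mu>2\tau/(1-\theta)$. In both versions $\tau\geq2\epsilon$,
so that $2\tau\geq\tau+\epsilon$. Both therefore follow from part ii). The
choice $\tau=2\epsilon$ requires only $\mu>3\epsilon/(1-\theta)$, and its
stopping rule involves neither $K$ nor a restricted isometry constant.
\end{remark}

\subsection{Worst-case necessary condition}

The next statement is known and is included to make the sharpness claims
self-contained. Case i) is due to \cite{WenZL13,Mo15}, and cases ii) and iii)
are \cite[Theorems~3 and~4]{WenZWTM17}. Up to the sign of the last column,
our matrix has the same Gram matrix as the one in \cite{WenZWTM17}; only its
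description is shorter.

\begin{theorem}
\label{t:nc}
Let $K\geq1$, $0<\delta<1$, $\theta=\sqrt{K+1}\,\delta$ and $\epsilon,\mu>0$.
Let $\x=\mu(\1_K^T,0)^T$. There is a square matrix $\A$ with
$\delta_{K+1}=\delta$ for which the first iteration of OMP selects the wrong
index $K+1$ in each of the following cases:
\begin{enumerate}[i)]
\item $\theta\geq1$ and $\bv=\0$ (for $\theta=1$, provided that a tie is
broken in favor of $K+1$);
\item $\theta<1$ and $\mu<\sqrt{1-\delta}\,\epsilon/(1-\theta)$, for some
$\bv$ with $\|\bv\|_2\leq\epsilon$;
\item $\theta<1$ and $\mu<2\epsilon/(1-\theta)$, for some $\bv$ with
$\|\A^T\bv\|_\infty\leq\epsilon$.
\end{enumerate}
\end{theorem}

{\em Proof.} See Appendix~\ref{ss:nc}. \hfill$\Box$

\begin{remark}
Wen et al.\ ask in \cite[Section~III-B]{WenZWTM17} whether the gap of order
$\sqrt K$ between their two conditions for $\ell_\infty$ bounded noise can be
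closed. By Theorem~\ref{t:linf}~i) and Theorem~\ref{t:nc}~iii), the exact
worst-case threshold for $|\Omega|$ correct selections is
$2\epsilon/(1-\theta)$. When $|\Omega|$ is unknown, Theorem~\ref{t:linf}~ii)
comes within a factor $3/2$ of it. We do not claim that this factor, or the
numerator $2\epsilon$ in the $\ell_2$ case, is optimal.
\end{remark}

\section{Conclusion}
\label{s:con}

On the support together with any one further index, the correlations computed
by OMP are close in Euclidean norm to the current error $\x-\x^k$. This fact
and the Cauchy--Schwarz inequality in $\mathbb{R}^2$ suffice to prove the
sharp support recovery theorem of Wen et al. They also determine the
worst-case magnitude threshold for correct selection under $\ell_\infty$
bounded noise.

\appendices

\section{Proof of Lemma~\ref{l:main}}
\label{ss:lemma}

Put $\Lambda=\Omega\cup\{j\}$ and $\bd=\bc-\z$. Since
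$\A\z=\A_\Lambda\z_\Lambda$, we have
$\bd_\Lambda=(\A_\Lambda^T\A_\Lambda-\I)\z_\Lambda+\A_\Lambda^T\bu$. So
\eqref{e:op} gives
\[
\|\bd_\Lambda\|_2\leq\delta\|\z\|_2+\sqrt{1+\delta}\,\|\bu\|_2 .
\]
Also $c_j=d_j$, because $z_j=0$. The triangle inequality and the
Cauchy--Schwarz inequality in $\mathbb{R}^2$ yield
\begin{align*}
\|\z_U\|_2-\|\bc_U\|_2+\sqrt t\,|c_j|
&\leq\|\bd_U\|_2+\sqrt t\,|d_j|\\
&\leq\sqrt{t+1}\,\|\bd_\Lambda\|_2 .
\end{align*}
The two displays together give \eqref{e:main}. \hfill$\Box$

\section{Proof of Theorem~\ref{t:l2}}
\label{ss:l2}

The hypotheses say that $\theta<1$ and $(1-\theta)\mu>2\epsilon$. Suppose
that $S_k$ consists of $k$ elements of $\Omega$, as it does for $k=0$. Put
\begin{equation}
\label{e:setup}
R=\Omega\setminus S_k,\quad s=|R|,\quad \z=\x-\x^k,\quad \bc=\A^T\br^k .
\end{equation}
Then $\br^k=\A\z+\bv$. The vector $\z$ is supported in $\Omega$ and agrees
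with $\x$ on $R$, so $\|\z\|_2\geq\|\z_R\|_2\geq\sqrt s\,\mu$. The normal
equations for $\x^k$ say that $\bc_{S_k}=\0$.

If $s\geq1$, OMP does not stop: since
$\sqrt{1-\delta}\geq1-\delta\geq1-\theta$,
\[
\|\br^k\|_2\geq\sqrt{1-\delta}\,\|\z\|_2-\epsilon
\geq(1-\theta)\mu-\epsilon>\epsilon .
\]
Moreover, for every $j\notin\Omega$,
\begin{align*}
\sqrt s\,\big(\|\bc_R\|_\infty-|c_j|\big)
&\overset{(a)}{\geq}\|\bc_\Omega\|_2-\sqrt s\,|c_j|\\
&\overset{(b)}{\geq}(1-\theta)\|\z\|_2-\sqrt{(s+1)(1+\delta)}\,\epsilon\\
&\overset{(c)}{\geq}\sqrt s\,\big((1-\theta)\mu-2\epsilon\big)>0 .
\end{align*}
Here (a) uses $\bc_{S_k}=\0$, (b) is Lemma~\ref{l:main} with $\bu=\bv$,
$U=\Omega$ and $t=s\leq K$, and (c) uses $\|\z\|_2\geq\sqrt s\,\mu$,
$s+1\leq2s$ and $1+\delta\leq2$. Thus the next index lies in $R$.

By induction, OMP reaches $k=|\Omega|$ with $S_k=\Omega$. Now $\x$ is
admissible in the least-squares step, so
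$\|\br^k\|_2\leq\|\y-\A\x\|_2\leq\epsilon$ and OMP stops. \hfill$\Box$

\section{Proof of Theorem~\ref{t:linf}}
\label{ss:linf}

We use the same induction and the notation \eqref{e:setup}. Let
$\bg=\A^T\A\z$. Then $\|\bc-\bg\|_\infty\leq\epsilon$, and in particular
$|g_i|\leq\epsilon$ for $i\in S_k$. Lemma~\ref{l:main} will be applied to
$\bg$, that is, with $\bu=\0$.

Let $s\geq1$ and $2\epsilon\leq b<(1-\theta)\mu$. We claim that
\begin{equation}
\label{e:claim}
\|\bg_R\|_\infty>|g_j|+b\qquad\text{for all } j\notin\Omega .
\end{equation}
If this fails for some $j$, then $|g_i|\leq|g_j|+b$ on $R$, while
$|g_i|\leq b/2$ on $S_k$. By the triangle inequality,
\begin{align*}
\|\bg_\Omega\|_2&\leq\sqrt s\,|g_j|+b\sqrt{s+k/4},\\
\|\bg_R\|_2&\leq\sqrt s\,|g_j|+b\sqrt s .
\end{align*}
Lemma~\ref{l:main} with $t=s$, first for $U=\Omega$ and then for $U=R$, turns
these bounds into
\begin{align}
(1-\theta)\|\z\|_2&\leq b\sqrt{s+k/4},\label{e:first}\\
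\sqrt s\,\mu&\leq b\sqrt s+\sqrt{s+1}\,\delta\|\z\|_2 .\label{e:second}
\end{align}
From \eqref{e:first} we get $\|\z\|_2\leq\mu\sqrt{s+k/4}$. Since
\[
(s+1)(s+k/4)\leq s(s+1+k)\leq s(K+1),
\]
inequality \eqref{e:second} gives $\mu\leq b+\theta\mu$. This contradicts the
choice of $b$ and proves \eqref{e:claim}.

Under \eqref{e:min} we may take $b=2\epsilon$. For $j\notin\Omega$ we then
have
\[
\|\bc_R\|_\infty\geq\|\bg_R\|_\infty-\epsilon>|g_j|+\epsilon\geq|c_j| .
\]
So the next index lies in $R$, and part i) follows by induction.

In part ii), \eqref{e:mininf} implies \eqref{e:min}, so the selections are
again correct. While $s\geq1$, \eqref{e:claim} with $b=\tau+\epsilon$ gives
$\|\bc_R\|_\infty>\tau$, and OMP continues. When $s=0$, Lemma~\ref{l:main}
with $U=\Omega$ and $t=K$ gives, for every $j\notin\Omega$,
\[
\sqrt K\,|g_j|\leq\|\bg_\Omega\|_2-(1-\theta)\|\z\|_2\leq\sqrt K\,\epsilon .
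\]
Hence $|c_j|\leq2\epsilon\leq\tau$. As $\bc_\Omega=\0$, OMP stops.
\hfill$\Box$

\section{Proof of Theorem~\ref{t:nc}}
\label{ss:nc}

The distinct vectors
\[
\bp=\begin{bmatrix}\1_K\\0\end{bmatrix},\qquad
\bq=\frac{1}{\sqrt{K+1}}\begin{bmatrix}-\1_K\\K\end{bmatrix}
\]
both have length $\sqrt K$. So the reflection $\bH$ in the hyperplane
$(\bp-\bq)^\perp$ maps $\bp$ to $\bq$. Let $\A$ be the positive definite
square root of $\I+\delta\bH$. The eigenvalues of $\A^T\A$ are $1\pm\delta$,
so $\delta_{K+1}=\delta$.

For $0\leq a\leq b$, put $\bw=(-a\1_K^T,b)^T$ and $\bv=\A^{-1}\bw$. Then
$\A^T\bv=\bw$ and $\|\bv\|_2\leq\|\bw\|_2/\sqrt{1-\delta}$. Since
$\x=\mu\bp$, the initial correlations are
\[
\bc=\A^T\y=\mu(\bp+\delta\bq)+\bw .
\]
They satisfy $c_1=\dots=c_K$, $c_{K+1}+c_1>0$ and
\[
c_{K+1}-c_1=a+b-(1-\theta)\mu .
\]
Thus $K+1$ maximizes $|c_i|$ if $a+b\geq(1-\theta)\mu$, and it is the only
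maximizer if the inequality is strict. Cases i), ii) and iii) follow by
taking $(a,b)$ equal to $(0,0)$, $(0,\sqrt{1-\delta}\,\epsilon)$ and
$(\epsilon,\epsilon)$, respectively. \hfill$\Box$

\end{document}
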